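\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\tr{\operatorname{tr}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title[Preservers of order and zero product]{A short proof of Moln\'ar's theorem on maps preserving the order and zero product of Hilbert space effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moln\'ar determined the bijections of the set of Hilbert space effects that preserve the order and zero product in both directions. We give a short, self-contained proof of his theorem, the same in every dimension at least two. After the substitution $A=(I+X)^{-1}$, such a map changes all expectation values by one increasing function, and Pythagoras' theorem shows that this function is additive. The proof uses no structure theorem for order automorphisms, no projective geometry, and no functional equation other than Cauchy's.
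\end{abstract}

\maketitle

\section{Introduction and Statements of the Results}

In quantum theory, a possibly unsharp yes--no measurement is described by an effect, that is, an operator $A$ on a Hilbert space $H$ with $0\leq A\leq I$ (see \cite{BLM}). We write $E(H)$ for the set of these operators.

Ludwig \cite[Section V.5]{Lud} studied the ortho-order automorphisms of $E(H)$, which are the order automorphisms commuting with $A\mapsto I-A$. He showed that for $\dim H\geq 3$ they come from unitary or antiunitary operators, and Moln\'ar and P\'ales \cite{MP} settled dimension two. Moln\'ar \cite{Mol} then found a larger class of maps, which also contains the automorphisms of the sequential product and which can still be described completely. Its members are the bijections $\phi$ of $E(H)$ such that, for all $A,B\in E(H)$,
\begin{equation}\label{E:a}
A\leq B\iff \phi(A)\leq\phi(B) \tag{a}
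\end{equation}
and
\begin{equation}\label{E:b}
AB=0\iff \phi(A)\phi(B)=0. \tag{b}
\end{equation}

Moln\'ar's proof draws on Ludwig's result that order automorphisms preserve projections, and on the theory of strength functions of Busch and Gudder \cite{BG}. It leads to a nonlinear functional equation in two unknown functions, solves it by reduction to Pexider's equation, and concludes with Wigner's theorem.

Today the result can also be deduced from \v Semrl's description of all bijections satisfying \eqref{E:a} alone \cite{Se12,Se13,Se17}. That more general theorem has several later proofs. Drnov\v sek's short argument \cite{Drn} rests on two earlier results: the preservation of invertibility \cite{Se17} and the description of the order automorphisms of the positive cone \cite{MolCone}. Mori and \v Semrl \cite{MS} use infinite-dimensional holomorphy. \v Semrl's recent simplification \cite{Se26} uses the fundamental theorem of projective geometry, with a separate argument in dimension two.

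Our aim is to show that none of this machinery is needed for Moln\'ar's theorem. The idea is to write invertible effects as $(I+X)^{-1}$ with $X\geq0$. Comparing such an effect with the multiples of a rank-one projection $Q$ reveals the expectation value $\tr XQ$. It follows that $\phi$ acts on all these values through a single increasing function $F$. Splitting a vector into two orthogonal components gives $F(a+b)=F(a)+F(b)$, so $F$ is linear. This yields at once the preservation of transition probabilities and the form of $\phi$. We include a short proof of Wigner's theorem, so only basic facts about positive operators are assumed.

We now state the results. \emph{Throughout, $H$ is a complex Hilbert space of dimension at least two, not necessarily separable.}

\begin{theorem}[Moln\'ar \cite{Mol}]\label{T:main}
Every bijection $\phi$ of $E(H)$ satisfying \eqref{E:a} and \eqref{E:b} has the form
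\[
\phi(A)=Uf_p(A)U^*\qquad (A\in E(H)),
\]
where $U$ is a unitary or antiunitary operator on $H$, $p<1$ is a real number, and $f_p(x)=x/(px+1-p)$ for $x\in[0,1]$.
\end{theorem}

Condition \eqref{E:b} enters only in the first step of the proof. For this reason the same argument gives the theorem of Ludwig and Moln\'ar--P\'ales.

\begin{corollary}\label{C:ludwig}
If a bijection $\phi$ of $E(H)$ satisfies \eqref{E:a} and $\phi(I-A)=I-\phi(A)$ for all $A\in E(H)$, then $\phi(A)=UAU^*$ $(A\in E(H))$ for some unitary or antiunitary operator $U$.
\end{corollary}

\section{Proofs}

Several of the ideas below come from earlier work, although no result of that work is assumed. Step~2 adapts to the whole space an argument carried out on two-dimensional subspaces in \cite{Mol}. The equivalence \eqref{E:test} is a form of the Busch--Gudder strength formula \cite[Theorem 4]{BG} for invertible effects, and \eqref{E:key} is the transformation rule for strengths used in \cite{Mol}, written in different coordinates. The substitution $A=(I+X)^{-1}$ and the closing approximation are as in \cite{Drn}. The main simplification is in Steps 3 and 4. The relation between transition probabilities used there also appears in \cite{Mol}, but only to fix constants after the functional equation has been solved. In the present coordinates it makes that equation unnecessary.

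We write $P^\perp=I-P$ for a projection $P$, and $P_x$ for the projection onto the line spanned by a vector $x\neq0$. Thus $\tr XP_x=\la Xx,x\ra/\|x\|^2$. Two elementary facts will be used.

First, if $0\leq B\leq R$ and $R$ is a projection, then $B$ vanishes on $\ker R$, because $\|B^{1/2}x\|^2\leq\la Rx,x\ra$. Hence $B=RBR$. In particular, the effects below a rank-one projection $P$ are the operators $tP$ with $t\in[0,1]$. Applying $A\mapsto I-A$, we see that the effects above $P^\perp$ are the operators $P^\perp+tP$ with $t\in[0,1]$.

Second, for a positive operator $X$, a rank-one projection $Q$ and a number $u\geq0$,
\begin{equation}\label{E:test}
\frac{1}{1+u}\,Q\leq (I+X)^{-1}\iff \tr XQ\leq u .
\end{equation}
Indeed, the left side says that $(I+X)^{1/2}Q(I+X)^{1/2}\leq(1+u)I$. The only nonzero eigenvalue of this positive rank-one operator is its trace, $1+\tr XQ$.

The next proposition is Wigner's theorem. A reader willing to quote it, as is done in \cite{Mol}, can go straight to the proof of Theorem~\ref{T:main}. Our argument is a variant of Bargmann's \cite{Bar}; the passage to a real isometry of the orthogonal complement of a line also occurs in \cite{Fre}.

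\begin{proposition}\label{P:wigner}
Let $\theta$ be a bijection of the set of rank-one projections on $H$ such that $\tr\theta(P)\theta(Q)=\tr PQ$ for all $P,Q$. Then there is a unitary or antiunitary operator $U$ with $\theta(P_z)=P_{Uz}$ for all $z\neq0$.
\end{proposition}

\begin{proof}
Fix unit vectors $e,e'$ with $\theta(P_e)=P_{e'}$, and let $x\perp e$. Since $\tr\theta(P_{e+x})P_{e'}=(1+\|x\|^2)^{-1}$, there is a unique vector $Vx\perp e'$ with
\[
\theta(P_{e+x})=P_{e'+Vx},
\]
and $\|Vx\|=\|x\|$. Suppose $x\neq0$, and let $w$ be a unit vector in the range of $\theta(P_x)$. The hypothesis for the pair $P_x,P_e$ gives $w\perp e'$. For the pair $P_x,P_{e+x}$ it then gives $|\la w,Vx\ra|=\|x\|=\|Vx\|$. This is equality in the Cauchy--Schwarz inequality, so
\[
\theta(P_x)=P_{Vx}.
\]
Consequently, for all $x,y\perp e$,
\[
|1+\la Vx,Vy\ra|=|1+\la x,y\ra|,\qquad |\la Vx,Vy\ra|=|\la x,y\ra|.
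\]
Squaring and subtracting shows that $V$ preserves the real inner product $\operatorname{Re}\la\cdot,\cdot\ra$. Hence $V$ is real-linear.

For $x\neq 0$ we have $P_{ix}=P_x$, so $V(ix)=\lambda Vx$ for some scalar $\lambda$. Preservation of the real inner product forces $|\lambda|=1$ and $\operatorname{Re}\lambda=0$, that is, $\lambda=\pm i$. A real vector space is not the union of two proper subspaces, so one sign works for all $x\perp e$. Thus $V$ is linear or conjugate-linear. Extend it to an isometry $U$ of $H$ of the same type by setting $Ue=e'$. Every line is spanned by a vector $x$ or $e+x$ with $x\perp e$, so $\theta(P_z)=P_{Uz}$ for all $z\neq0$. Finally, $U$ is onto because $\theta$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By \eqref{E:a}, $\phi$ fixes $0$ and $I$.

\smallskip
\emph{Step 1. The map $\phi$ permutes the projections, and $\phi(P^\perp)=\phi(P)^\perp$ for each projection $P$.}

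For an effect $A$, let $N(A)$ be the projection onto $\ker A$. It is the greatest effect $B$ with $AB=0$, since any such $B$ satisfies $B=N(A)BN(A)\leq N(A)$. By \eqref{E:a} and \eqref{E:b}, therefore,
\[
\phi(N(A))=N(\phi(A)).
\]
Taking $A=P^\perp$ shows that $\phi(P)$ is a projection, and taking $A=P$ then gives $\phi(P^\perp)=\phi(P)^\perp$. The same reasoning applies to $\phi^{-1}$.

It follows that $\phi$ also permutes the minimal nonzero projections. From now on, $P$ and $Q$ denote rank-one projections.

\smallskip
\emph{Step 2. There is an increasing bijection $f$ of $[0,1]$ such that, for all $t\in[0,1]$ and all $P$,}
\begin{equation}\label{E:scalar}
\begin{gathered}
\phi(tI)=f(t)I,\qquad \phi(tP)=f(t)\phi(P),\\
\phi(P^\perp+tP)=\phi(P)^\perp+f(t)\phi(P).
\end{gathered}
\end{equation}

The map $\phi$ takes the effects below $P$ onto those below $\phi(P)$, and the effects above $P^\perp$ onto those above $\phi(P)^\perp$. So there are increasing bijections $g_P,h_P$ of $[0,1]$ with
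\[
\phi(tP)=g_P(t)\phi(P),\qquad \phi(P^\perp+tP)=\phi(P)^\perp+h_P(t)\phi(P).
\]
Now $sP\leq P^\perp+tP$ exactly when $s\leq t$. Hence $g_P(s)\leq h_P(t)$ exactly when $g_P(s)\leq g_P(t)$. Since $g_P$ is onto, $h_P=g_P$. Applying $\phi$ to $tP\leq tI\leq P^\perp+tP$, we get
\[
0\leq\phi(tI)-g_P(t)\phi(P)\leq\phi(P)^\perp .
\]
Thus $\phi(tI)x=g_P(t)x$ for $x$ in the range of $\phi(P)$. As $P$ is arbitrary, every nonzero vector is an eigenvector of $\phi(tI)$. This operator is therefore a scalar $f(t)I$, and $g_P=f$ for all $P$.

\smallskip
\emph{Step 3. The action of $\phi$ on expectation values.}

If $A$ is an invertible effect, then $A\geq tI$ for some $t>0$, so $\phi(A)\geq f(t)I$ is invertible too. The invertible effects are exactly the operators $(I+X)^{-1}$ with $X\geq0$. We may thus define a positive operator $\Phi(X)$ for each $X\geq0$, and an increasing bijection $F$ of $[0,\infty)$, by
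\[
\phi\bigl((I+X)^{-1}\bigr)=(I+\Phi(X))^{-1},\qquad
f\Bigl(\frac1{1+u}\Bigr)=\frac1{1+F(u)} .
\]
By \eqref{E:a} and \eqref{E:scalar},
\[
\frac{1}{1+u}\,Q\leq(I+X)^{-1}\iff\frac{1}{1+F(u)}\,\phi(Q)\leq(I+\Phi(X))^{-1}.
\]
In view of \eqref{E:test}, this says that $\tr XQ\leq u$ if and only if $\tr\Phi(X)\phi(Q)\leq F(u)$. Since $F$ is an increasing bijection of $[0,\infty)$, we obtain the key identity
\begin{equation}\label{E:key}
\tr\Phi(X)\phi(Q)=F(\tr XQ)\qquad (X\geq0).
\end{equation}
Because $(I+uP)^{-1}=P^\perp+\frac1{1+u}P$, the last formula in \eqref{E:scalar} reads $\Phi(uP)=F(u)\phi(P)$. So \eqref{E:key} contains the special case
\begin{equation}\label{E:special}
F(u)\tr\phi(P)\phi(Q)=F(u\tr PQ)\qquad(u\geq0).
\end{equation}

\smallskip
\emph{Step 4. We have $F(u)=cu$ for some $c>0$.}

Let $a,b>0$. Choose orthonormal vectors $e_1,e_2$, and put $Q_j=P_{e_j}$ and $P=P_{\sqrt a\,e_1+\sqrt b\,e_2}$. As $Q_1\leq Q_2^\perp$, Step~1 shows that $\phi(Q_1)+\phi(Q_2)$ is a projection. Its preimage is a projection above $Q_1$ and $Q_2$, hence above $P$. Therefore $\phi(P)\leq\phi(Q_1)+\phi(Q_2)$, and so
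\[
\tr\phi(P)\phi(Q_1)+\tr\phi(P)\phi(Q_2)=1 .
\]
Multiply this by $F(a+b)$ and use \eqref{E:special} with $u=a+b$. Since $\tr PQ_1=a/(a+b)$ and $\tr PQ_2=b/(a+b)$, the result is
\[
F(a)+F(b)=F(a+b).
\]
Hence $F(u)=F(1)u$ for rational $u\geq0$, and by monotonicity for all $u\geq 0$. We take $c=F(1)>0$.

\smallskip
\emph{Step 5. The form of $\phi$.}

Now \eqref{E:special} becomes $\tr\phi(P)\phi(Q)=\tr PQ$. By Proposition~\ref{P:wigner} there is a unitary or antiunitary operator $U$ with $\phi(P_x)=P_{Ux}$ for all $x\neq0$. Then \eqref{E:key} says that $\la\Phi(X)Ux,Ux\ra=c\la Xx,x\ra$ for all $x$, that is, $\Phi(X)=cUXU^*$. Put $p=1-c<1$. For every invertible effect $A$ we obtain
\[
\phi(A)=U\bigl(I+c(A^{-1}-I)\bigr)^{-1}U^*=Uf_p(A)U^* .
\]

For an arbitrary effect $A$, the invertible effects $A_n=A+(I-A)/n$ decrease and converge in norm to $A$. Their images $Uf_p(A_n)U^*$ decrease by \eqref{E:a}, and they converge in norm to $Uf_p(A)U^*$ because $f_p$ is uniformly continuous. The norm limit of a decreasing sequence of effects is its infimum in $E(H)$, and $\phi$ preserves infima. Hence $\phi(A)=Uf_p(A)U^*$.
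\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:ludwig}]
We use a standard characterization, also employed in \cite{Mol}: an effect $A$ is a projection if and only if $0$ is the only effect below both $A$ and $I-A$. Indeed, $A-A^2$ is always such an effect, while an effect below a projection and its complement vanishes on both kernels. So $\phi$ permutes the projections, and the assertion of Step~1 holds. The remaining steps use only this assertion and \eqref{E:a}, and they give $\phi(A)=Uf_p(A)U^*$. Finally, $\phi(I/2)=I-\phi(I/2)$ yields $1/2=f_p(1/2)=1/(2-p)$, so $p=0$.
\end{proof}

We close with two remarks on the hypotheses. The assumption $\dim H\geq2$ is needed only for the choice of $e_1,e_2$ in Step~4; in dimension one, every increasing bijection of $[0,1]$ satisfies \eqref{E:a} and \eqref{E:b}. Complex scalars occur only in the last paragraph of the proof of Proposition~\ref{P:wigner}. If the discussion of $V(ix)$ is omitted, the same argument proves Theorem~\ref{T:main} for real Hilbert spaces, with $U$ orthogonal. This real version can also be derived from \cite{Se26}.

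\end{document}
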